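\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathscr{M}}
\newcommand{\Cv}{\mathfrak{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{M_2(\mathbb{C})}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Fields of covariances and the quantum null energy condition for $\alpha$--$z$ R\'enyi divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
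\maketitle

\begin{abstract}
We determine which $\alpha$--$z$ R\'enyi divergences in the data-processing range satisfy the quantum null energy condition (QNEC).
They are the sandwiched divergences, $z=\alpha>1$, and the Petz divergence of order two, which does not depend on the cut.
For all other parameters, the QNEC fails on states bounded above and below by multiples of the vacuum.
The obstruction comes from fields of covariances without Petz symmetry, which arise as second variations of the divergence.
We show that a field is convex along null translations exactly when its operator monotone function is, up to an affine term, a mixture of the functions $t\log(t/s)/(t-s)$.
The same criterion singles out the relative entropy among the standard $f$-divergences.
For the sandwiched divergences and the relative entropy, we prove more than the QNEC: they are jointly convex in the cut, also along deformations that change sign.
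\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Two inequalities control the relative entropy between an excited state and the vacuum when a cut of a null plane is pushed to the future.
Data processing says that it decreases, and the quantum null energy condition (QNEC) \cite{BFLW} says that it is convex.
The QNEC was proved for half-sided modular inclusions in \cite{CF,HL}, under assumptions on the state that were later removed by Faulkner \cite{F2}.

Many divergences obey data processing, and one may ask which of them also obey the QNEC.
Lashkari conjectured that the sandwiched R\'enyi divergences do \cite{L}.
Moosa, Rath and Su proved this for free bosons and order $\alpha>1$, and found counterexamples for $\alpha<1$ \cite{MRS}.
Free fermions were treated in \cite{R}, integer orders for all half-sided modular inclusions by Kibe and Roy \cite{KR1}, and the general case by Faulkner \cite{F1}.

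Two further questions were raised in \cite{MRS}.
The first concerns other divergences.
The main candidates are the $\alpha$--$z$ R\'enyi divergences \cite{AD}, which contain the sandwiched ($z=\alpha$) and Petz ($z=1$) families.
The $\alpha$--$z$ QNEC has been given a quasi-local form in \cite{KR3}, but, to our knowledge, its range of validity was not known.
The second question concerns several null generators moving independently.
The QNEC only tests deformations pointing everywhere to the future, and the proposed positivity of the off-diagonal second derivatives is false for R\'enyi divergences \cite{KR2}.

We approach both questions with the \emph{fields of covariances} of Ciaglia, Di Cosmo and Gonz\'alez-Bravo \cite{CDG}.
These are Hilbertian structures on the complex GNS spaces for which all state-preserving completely positive unital (CPU) maps are contractions.
They are described by an operator monotone function $F$ of the modular operator.
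In contrast with the monotone Riemannian metrics of Petz \cite{P}, the symmetry $F(t)=tF(1/t)$ is not required.
This freedom is what we need.
The second variation of a divergence at a pair of \emph{distinct} commuting states is a field without that symmetry, and it detects violations of the QNEC that the monotone metric of the divergence misses (remark \ref{rem:asym}).
We obtain the following results.

\begin{itemize}
\item In the data-processing range, the $\alpha$--$z$ QNEC holds if and only if $z=\alpha>1$ or $(\alpha,z)=(2,1)$ (theorem \ref{thm:main}).
In particular, it fails for all Petz divergences of order $1<\alpha<2$.

\item The sandwiched divergences with $\alpha>1$ and the relative entropy are jointly convex in the cut (theorems \ref{thm:main} and \ref{thm:relent}).
For $\alpha>1$ and regular states, the Hessian is an explicit covariance.
The one-parameter case is the result of \cite{F1,F2}, for which we claim no novelty and which we do not use.

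\item Up to terms independent of the cut, the multiples of the relative entropy are the only standard $f$-divergences satisfying the QNEC on states comparable with the vacuum (theorem \ref{thm:fdiv}).

\item The fields of covariances that are convex along null translations are classified by an integral representation (theorem \ref{thm:fields}).
\end{itemize}

\textbf{Structure of the paper.}
Section \ref{sec:prelim} fixes the setting and proves a second-order expansion that is used twice.
Section \ref{sec:fields} derives a necessary condition for a field of covariances to be convex along null translations.
In section \ref{sec:char}, propositions \ref{prop:second} and \ref{prop:field} attach fields to a divergence, and proposition \ref{prop:fail} shows when they violate that condition.
Propositions \ref{prop:hessian} and \ref{prop:joint} treat the sandwiched case, and theorem \ref{thm:main} collects the outcome.
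Section \ref{sec:appl} contains the other three theorems, and section \ref{sec:concl} lists what remains open.

\section{Operator algebras, null translations and divergences}\label{sec:prelim}

\subsection{Densities and modular operators}

We identify a normal functional on a von Neumann algebra $\M$ with its density in the Haagerup space $L^1(\M)$, and refer to \cite[Appendix A]{H} for background.
The algebra acts on $L^2(\M)$, whose inner product is linear in the second argument, and $J\eta=\eta^*$.
For faithful normal positive functionals $\rho,\psi$, the relative modular operator satisfies
\begin{equation}\label{eq:relmod}
\Delta_{\rho,\psi}^{is}\eta=\rho^{is}\eta\psi^{-is},\qquad
\Delta_{\rho,\psi}^{u}(x\psi^{1/2})=\rho^{u}x\psi^{1/2-u}\quad(x\in\M,\ 0\le u\le\tfrac12).
\end{equation}
We write $\Delta_\rho=\Delta_{\rho,\rho}$.
For a continuous $F$ on $(0,\infty)$ with $|F(t)|\le C(1+t)$, the \emph{covariance} at $\rho$ is the quadratic form
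\begin{equation}
\Cv^F_\rho(x)=\ip{x\rho^{1/2}}{F(\Delta_\rho)\,x\rho^{1/2}},\qquad x\in\M .
\end{equation}
If $x=x^*$, its value does not change when $F(t)$ is replaced by $\frac12(F(t)+tF(1/t))$.
We call this replacement \emph{symmetrization}.

For $x\in\M_+$ we set $\rho_x=\rho^{1/2}x\rho^{1/2}$.
Let $\Phi\colon\mathscr N\to\M$ be a normal CPU map with $\psi=\rho\circ\Phi$ faithful.
Its Accardi--Cecchini--Petz dual is a normal CPU map $\Phi^\sharp\colon\M\to\mathscr N$ such that \cite[Chapter 6]{H}
\begin{equation}\label{eq:dual}
\psi_x\circ\Phi^\sharp=\rho_{\Phi(x)},\qquad x\in\mathscr N_+ .
\end{equation}

\begin{lemma}\label{lem:dict}
Let $\theta>0$, let $\psi$ be faithful, let $x\in\M_+$ be invertible, and set $\rho=(\psi^{\theta/2}x\psi^{\theta/2})^{1/\theta}$.
Then $\rho$ is faithful, and there is an invertible $y\in\M$ with
\[
y^*y=x,\qquad \rho^{\theta/2}=y\psi^{\theta/2},\qquad \Delta_{\rho,\psi}^{\theta/2}=y\Delta_\psi^{\theta/2}.
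\]
\end{lemma}

\begin{proof}
The operator $x^{1/2}\psi^{\theta/2}$ is injective with dense range, so its polar decomposition is $u\rho^{\theta/2}$ with $u\in\M$ unitary.
Take $y=u^*x^{1/2}$.
For positive injective operators $A,B$, one has $B^{\theta/2}\supset yA^{\theta/2}$ if and only if $B^{is}A^{-is}$ has a bounded, weakly continuous extension to $-\theta/2\le\im s\le0$, holomorphic inside, with value $y$ at $-i\theta/2$ \cite[9.24]{SZ}.
Since $\Delta_{\rho,\psi}^{is}\Delta_\psi^{-is}=\rho^{is}\psi^{-is}\in\M$, we get $\Delta_{\rho,\psi}^{\theta/2}\supset y\Delta_\psi^{\theta/2}$.
The same argument with $y^{-1}$ gives the opposite inclusion.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $\theta>0$ and let $\rho$ be faithful.
The left-hand side below is a real analytic function of $A\in\M_{sa}$ near $0$, and
\begin{equation}\label{eq:expansion}
\tr\big(\rho^{\theta/2}(1+A)\rho^{\theta/2}\big)^{1/\theta}
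=\rho(1)+\frac{\rho(A)}{\theta}+\frac{\Cv^{G_\theta}_\rho(A)}{2\theta}+O(\|A\|^3),
\qquad G_\theta(t)=\frac{t-t^\theta}{t^\theta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho'$ be the density under the trace, $\xi=\rho^{1/2}$, $B=\Delta_\rho^\theta$ and $B'=\Delta_{\rho',\rho}^\theta$.
By lemma \ref{lem:dict}, $B'=B^{1/2}(1+A)B^{1/2}$ as forms.
With $E_\lambda=B^{1/2}(B+\lambda)^{-1}$ and $\|A\|<1$,
\[
(B+\lambda)^{-1}-(B'+\lambda)^{-1}=\sum_{n\ge0}(-1)^nE_\lambda A\big(B(B+\lambda)^{-1}A\big)^nE_\lambda .
\]
Since $\int_0^\infty\|E_\lambda\eta\|^2d\lambda=\|\eta\|^2$, the weak integral of the $n$-th term has norm at most $\|A\|^{n+1}$.
Hence $\log B'=\log B+H$, where $H$ is a norm-convergent power series in $A$.
Differentiating $B'^{is}B^{-is}\in\M$ at $s=0$ shows that $H\in\M$.

Thus $\rho'(1)=\|e^{(\log\Delta_\rho+V)/2}\xi\|^2$ with $V=H/\theta$.
By Araki's perturbation series \cite{A1}, \cite[Theorem 5.4.4]{BR}, this is real analytic in $V$ and equals
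\[
\rho(1)+\rho(V)+\tfrac12\Cv_\rho^{(t-1)/\log t}(V)+O(\|V\|^3).
\]
Because $B\xi=\xi$, integration over $\lambda$ gives
\begin{align*}
H\xi&=\frac{B^{1/2}\log B}{B-1}A\xi+O(\|A\|^2),\\
\rho(H)&=\rho(A)-\Big\langle A\xi\Bigm|\frac{B(B-1-\log B)}{(B-1)^2}A\xi\Big\rangle+O(\|A\|^3).
\end{align*}
With $\beta=t^\theta$, the quadratic term is therefore the covariance of $A$ for the function
\[
\frac1\theta\Big(-\frac{\beta}{\beta-1}+\frac{(t+1)\beta\log\beta}{2(\beta-1)^2}\Big),
\]
whose symmetrization is $G_\theta/(2\theta)$.
\end{proof}

\subsection{Null translations}

\begin{definition}[Null system]
A \emph{null system of rank $n$} is a triple $(\M,\Omega,U)$, where $\Omega$ is a cyclic and separating unit vector for $\M$, and $U$ is a strongly continuous unitary representation of $\R^n$ fixing $\Omega$.
Writing $U(sv)=e^{isP_v}$, we require that $P_v\ge0$ and $U(v)\M U(v)^*\subseteq\M$ for $v\in\R^n_+=[0,\infty)^n$.
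The system is \emph{non-trivial} if $U$ is not constant.
\end{definition}

We denote the vacuum state by $\omega$, so that $\Omega=\omega^{1/2}$, and write $\Delta=\Delta_\omega$ and $T_v=\operatorname{Ad}U(v)$.
Every half-sided modular inclusion gives a system of rank one \cite{W,AZ}.
On a null plane, $n$ non-negative profiles $V_j$ lead to a system of rank $n$, in which $T_v(\M)$ is the algebra to the future of the cut $\sum_jv_jV_j$; see \cite{CTT}, and \cite{MTW} for the free field.
Borchers' theorem \cite{B}, applied to each coordinate, gives
\begin{equation}\label{eq:borchers}
\Delta^{is}P_v\Delta^{-is}=e^{-2\pi s}P_v,\qquad JP_vJ=P_v\qquad(v\in\R^n).
\end{equation}
Since $\omega_x=\ip{\Omega}{\,\cdot\,JxJ\Omega}$ and $U(-v)J=JU(v)$, it follows that
\begin{equation}\label{eq:flow}
\omega_x\circ T_v=\omega_{T_v(x)},\qquad x\in\M_+,\ v\in\R^n_+ .
\end{equation}

\subsection{Divergences}

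For $\alpha,z>0$ with $\alpha\ne1$, set $a=\alpha/z$ and $b=(\alpha-1)/z$.
The $\alpha$--$z$ R\'enyi divergence is
\[
D_{\alpha,z}(\varphi\|\omega)=\frac1{\alpha-1}\log\frac{Q_{\alpha,z}(\varphi\|\omega)}{\varphi(1)},\qquad
Q_{\alpha,z}(\varphi\|\omega)=\tr\big(\omega^{-b/2}\varphi^{a}\omega^{-b/2}\big)^z .
\]
For $\alpha>1$, the operator in parentheses is the solution $h\in L^z(\M)_+$ of $\varphi^a=\omega^{b/2}h\omega^{b/2}$, and $Q_{\alpha,z}=\infty$ if there is none \cite{HJ}.
The \emph{data-processing range} $\mathcal D$ consists of the pairs with
\[
0<\alpha<1,\ \ z\ge\max\{\alpha,1-\alpha\},\qquad\text{or}\qquad \alpha>1,\ \ \max\{\alpha/2,\alpha-1\}\le z\le\alpha .
\]
These are exactly the pairs for which $D_{\alpha,z}$ decreases under all normal CPU maps \cite{Z,HJ}.
For $f$ operator convex on $(0,\infty)$, the standard $f$-divergence is $S_f(\varphi\|\omega)=\ip{\Omega}{f(\Delta_{\varphi,\omega})\Omega}$.
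The relative entropy $S$ corresponds to $f(t)=t\log t$.

From now on, $Q$ denotes either $S_f$, or $Q_{\alpha,z}/(\alpha-1)$ with $(\alpha,z)\in\mathcal D$, in which case we put $f(t)=t^\alpha/(\alpha-1)$.
In both cases $Q$ decreases under normal CPU maps, is convex in $\varphi$, and equals $\omega(f(d\varphi/d\omega))$ on commutative algebras \cite{H,HJ}.

\begin{definition}[QNEC]
A divergence $D$ satisfies the \emph{joint QNEC} if $v\mapsto D(\varphi\circ T_v\|\omega)$ is convex on $\R^n_+$ for every null system and every normal state $\varphi$ with $D(\varphi\|\omega)<\infty$.
It satisfies the \emph{QNEC} if this holds for systems of rank one.
\end{definition}

The number $D(\varphi\circ T_v\|\omega)$ is the divergence between the restrictions of $\varphi$ and $\omega$ to $T_v(\M)$.

\section{Fields of covariances under null translations}\label{sec:fields}

Let $F\ge0$.
We call $\Cv^F$ a \emph{field of covariances} if
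\begin{equation}\label{eq:contract}
\Cv^F_\rho(\Phi(x))\le\Cv^F_{\rho\circ\Phi}(x)
\end{equation}
for all CPU maps $\Phi$ between finite-dimensional algebras, whenever the states $\rho$ and $\rho\circ\Phi$ are faithful.
This is the notion of \cite{CDG} restricted to faithful states, so that $F(0+)=0$ is allowed.
Condition \eqref{eq:contract} forces $F$ to be operator monotone.
This is shown in the proof of \cite[Proposition 4.12]{CDG}, which involves only faithful states and no symmetry of $F$, and it goes back to \cite{P}.

\begin{definition}[Null convexity]
The field $\Cv^F$ is \emph{null convex} on a system of rank one if $v\mapsto\Cv^F_\omega(T_v(x))$ is convex on $[0,\infty)$ for every $x\in\M$.
\end{definition}

We show that null convexity makes the density of the L\"owner measure of $F$ operator monotone in its turn.

\begin{proposition}\label{prop:necessary}
Let $F\ge0$ be operator monotone, and let $\Cv^F$ be null convex on some non-trivial system of rank one.
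Then there are $c_0,c_1\ge0$ and a positive measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{eq:iterated}
F(t)=c_0+c_1t+\int_0^\infty\frac{t\log(t/s)}{t-s}\,d\mu(s).
\end{equation}
In particular, $k\mapsto F(e^k)$ extends holomorphically to $|\im k|<2\pi$, and the extension is $O\big((2\pi-|\im k|)^{-1}\big)$ for bounded $\re k$.
\end{proposition}

\begin{proof}
For $v\ge0$ one has $\Delta^{1/2}U(v)\eta=U(-v)\Delta^{1/2}\eta$ on the core $\M\Omega$, by $J\Delta^{1/2}x\Omega=x^*\Omega$ and \eqref{eq:borchers}.
Hence $U(v)$ is an isometry of $D(\Delta^{1/2})$ in the graph norm.
Since $F(t)\le(1+t)F(1)$, the function $c(v)=\|F(\Delta)^{1/2}U(v)\eta\|^2$ is convex for every $\eta\in D(\Delta^{1/2})$.

Let $P=P_1$.
By \eqref{eq:borchers} and the Stone--von Neumann theorem, $(\ker P)^\perp$ contains a reducing copy of $L^2(\R,dk)$ on which $\Delta=e^k$ and $(P\eta)(k)=\eta(k-2\pi i)$.
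Let $g$ be a centred Gaussian probability density, let $l\in\R$, and choose the Gaussian $\eta$ with $(P\eta)(k)=g(k-l)^{1/2}$.
Both $\eta$ and $\Delta^{1/2}\eta$ lie in the domain of every power of $P$, so $c$ is smooth on $[0,\infty)$.
If $F_g$ denotes the entire function obtained by convolving $F(e^k)$ with $g$, then
\begin{equation}\label{eq:c2}
0\le c''(0)=2\ip{P\eta}{F(\Delta)P\eta}-2\re\ip{\eta}{F(\Delta)P^2\eta}
=2F_g(l)-F_g(l+2\pi i)-F_g(l-2\pi i).
\end{equation}

By L\"owner's theorem, there are $c_0,c_1\ge0$ and a positive measure $m$ with
\begin{equation}\label{eq:loewner}
F(e^k)=c_0+c_1e^k+\int_\R\frac{dm(u)}{1+e^{u-k}},\qquad\int_\R\frac{dm(u)}{1+e^u}<\infty .
\end{equation}
Let $m_g=m*g$.
The residue theorem gives $F_g(k+i\pi)-F_g(k-i\pi)=2\pi i\,m_g(k)$, so that \eqref{eq:c2} reads $4\pi\im m_g(l+i\pi)\ge0$.
Thus the harmonic function $\im m_g$ is non-negative on both edges of the strip $0\le\im k\le\pi$.

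By dominated convergence, $m_g(k)=o(e^{|\re k|})$ uniformly on horizontal strips, and Cauchy's estimate gives the same for $m_g'$.
Integrating from the nearest edge, we find $\im m_g(k)\ge-o(e^{|\re k|})\sin(\im k)$ in the strip.
For every $\eps>0$, the harmonic function $\im(m_g(k)+\eps\sinh k)$ is then non-negative on the boundary of all sufficiently long rectangles, and hence inside them.
Therefore $\im m_g\ge0$ in the strip.
This means that $s\mapsto m_g(\log s)$ is a non-negative Pick function, so it is operator monotone.

Let the variance of $g$ tend to zero.
Then $m_g\,dk\to m$ vaguely, and $m_g(0)\le\int_0^1m_g\,dk$ stays bounded.
Non-negative operator monotone functions with bounded value at $1$ form a compact set for locally uniform convergence.
Hence $dm(u)=p(e^u)\,du$ with $p\ge0$ operator monotone.
The integrability condition in \eqref{eq:loewner} excludes an affine part in $p$, so $p(s')=\int s'(s'+s)^{-1}d\mu(s)$.
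Substitution in \eqref{eq:loewner} gives \eqref{eq:iterated}.

For $t=e^k$ and $s=e^u$, the integrand in \eqref{eq:iterated} is $(k-u)/(1-e^{u-k})$.
It is holomorphic for $|\im k|<2\pi$.
For bounded $\re k$, its modulus is at most $C(2\pi-|\im k|)^{-1}$ times its value at $k=0$, uniformly in $u$.
The last assertion follows.
\end{proof}

\section{Characterization of the \texorpdfstring{$\alpha$--$z$}{alpha-z} divergences satisfying the QNEC}\label{sec:char}

\subsection{The covariances of a divergence}

Let $\omega$ be a faithful normal state on any von Neumann algebra $\M$.
We add a qubit, which plays the role of the auxiliary system in the free-field computations of \cite{BFKLW,MRS}.
On $\M\otimes\Mt$, for $r_1,r_2>0$ and $x\in\M$, set
\[
\tom=\omega\otimes\operatorname{Tr},\qquad R=1\otimes(r_1e_{11}+r_2e_{22}),\qquad \widehat x=x\otimes e_{12}+x^*\otimes e_{21}.
\]
For small self-adjoint $Z$, consider the convex function
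\[
\mathcal B(Z)=Q(\tom_{R+Z}\|\tom)-\tom(f(R))-\tom(f'(R)Z).
\]

\begin{lemma}\label{lem:remainder}
There are $C,\delta>0$, depending only on $f,r_1,r_2$, such that $0\le\mathcal B(Z)\le C\,\tom(Z^2)$ for $\|Z\|\le\delta$.
\end{lemma}

\begin{proof}
The lower bound follows by restricting to the algebra spanned by $1\otimes e_{11}$ and $1\otimes e_{22}$, and using the convexity of $f$.
For the upper bound, apply \eqref{eq:dual} to the inclusion of the commutative algebra generated by $R+Z$.
This gives $Q(\tom_{R+Z}\|\tom)\le\tom(f(R+Z))$.
In the Cauchy integral for $f(R+Z)$, insert
\[
(\lambda-R-Z)^{-1}=Y+YZY+YZ(\lambda-R-Z)^{-1}ZY,\qquad Y=(\lambda-R)^{-1}.
\]
Since $Y$ commutes with $\tom$, the first two terms contribute $\tom(f(R))+\tom(f'(R)Z)$, and the third contributes at most $C\,\tom(Z^2)$.
\end{proof}

With $w(t)=(r_1t/r_2)^a$, define
\begin{equation}\label{eq:N}
N(t)=\begin{cases}
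f(r_1t)+tf(r_2/t)-tf(r_1)-f(r_2)&\text{for }Q=S_f,\\[2mm]
\dfrac{(r_1^\alpha t-r_2^\alpha)(w(t)-1)(1-t^{-b})}{b\,(w(t)t^{-b}-1)}&\text{for }Q=Q_{\alpha,z}/(\alpha-1),
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:Fr}
F_{r_1,r_2}(t)=\frac{t}{(r_1t-r_2)^2}\Big[N(t)+(r_1t-r_2)\big(f'(r_1)-f'(r_2)\big)\Big].
\end{equation}
Note that $w(t)t^{-b}=(r_1^\alpha t/r_2^\alpha)^{1/z}$.
Thus the bracket is real analytic in $(r_1,r_2,t)$, and differentiation shows that it vanishes to second order where $r_1t=r_2$.
Hence $F_{r_1,r_2}(t)$ is jointly continuous.

\begin{proposition}\label{prop:second}
Let $F=F_{r_1,r_2}$.
Then $0\le F(t)\le C(1+t)$.
If $x\Omega$ is orthogonal to $\ker(\Delta-r_2/r_1)$, then $\mathcal B(\eps\widehat x)=\eps^2\Cv^F_\omega(x)+o(\eps^2)$.
\end{proposition}

\begin{proof}
We first compute along unitary orbits.
Let $\kappa\in\M$ have compact Arveson spectrum for the modular flow, so that it is entire analytic.
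Let $\nu$ be the spectral measure of $\Delta$ in $\kappa\Omega$.
Put $K=\widehat\kappa$, $u=e^{i\eps K}$ and $\varphi=R\tom$.
Then $u\varphi u^*=\tom_{R+Z_\eps}$, where
\begin{equation}\label{eq:xkappa}
Z_\eps=\eps\widehat{x}_0+O(\eps^2),\qquad x_0\Omega=i\Delta^{-1/2}(r_2-r_1\Delta)\kappa\Omega .
\end{equation}
We claim that
\begin{equation}\label{eq:orbit}
Q(u\varphi u^*\|\tom)=\tom(f(R))+\eps^2\int N\,d\nu+O(\eps^3).
\end{equation}

For $Q=S_f$, the left-hand side is the expectation of $f(R\Delta_{\tom})$ in $u^*\tom^{1/2}$.
The power series of this vector converges in the graph norm of every power of $\Delta_{\tom}$, and $|f(t)|\le C(t^2+t^{-1})$.
The first-order term vanishes because $K$ is off-diagonal.
The second-order term is
\[
\ip{K\tom^{1/2}}{f(R\Delta_{\tom})K\tom^{1/2}}-\tom(f(R)K^2)=\int N\,d\nu .
\]

In the other case, let $\rho=R^\alpha\tom$ and $L=\varphi^{-a/2}K\varphi^{a/2}$.
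Since $u\varphi^{a/2}=\varphi^{a/2}e^{i\eps L}$,
\[
Q_{\alpha,z}(u\varphi u^*\|\tom)=\tr\big(\rho^{1/2z}e^{i\eps L}e^{-i\eps L^*}\rho^{1/2z}\big)^z .
\]
We apply lemma \ref{lem:expansion} with $\theta=1/z$ and
\[
A=i\eps(L-L^*)+\eps^2\big(LL^*-\tfrac12L^2-\tfrac12L^{*2}\big)+O(\eps^3).
\]
The $(1,2)$ entries of $L$ and $L^*$ send $\Omega$ to $w(\Delta)^{-1/2}\kappa\Omega$ and $w(\Delta)^{1/2}\kappa\Omega$, respectively.
On that corner $\Delta_\rho$ acts as $q(\Delta)$, where $q(t)=(r_1/r_2)^\alpha t$.
The two off-diagonal corners contribute equally to the covariance in \eqref{eq:expansion}, because $G_\theta(t)=tG_\theta(1/t)$.
The coefficient of $\eps^2$ is therefore
\[
zr_2^\alpha\int\Big[\frac qw+w-q-1+\frac{(w-1)^2}{w}G_{1/z}(q)\Big]d\nu
=zr_2^\alpha\int\frac{(q-1)(w-1)(w-q^{1/z})}{w\,(q^{1/z}-1)}\,d\nu .
\]
Since $q^{1/z}=wt^{-b}$, division by $\alpha-1$ gives \eqref{eq:orbit}.

In both cases, the linear term in $\mathcal B(Z_\eps)$ is
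\[
\tom(f'(R)Z_\eps)=(u\varphi u^*-\varphi)(f'(R))=-\eps^2\big(f'(r_1)-f'(r_2)\big)\int(r_1t-r_2)\,d\nu+O(\eps^3).
\]
By \eqref{eq:xkappa}, the spectral measure of $x_0\Omega$ is $t^{-1}(r_1t-r_2)^2d\nu$.
Hence $\mathcal B(Z_\eps)=\eps^2\Cv^F_\omega(x_0)+O(\eps^3)$.
Taking $\M=\Mt$, $\omega$ diagonal and $\kappa=e_{12}$, lemma \ref{lem:remainder} gives $0\le F(t)\le C(1+t)$.

Now let $x$ be as in the statement.
Smear it along the modular flow with functions whose Fourier transforms are smooth, have compact support not containing $\log(r_2/r_1)$, and increase to $1$ off that point.
We obtain elements $x_0$ of the form \eqref{eq:xkappa} for which $e=\tom((\widehat x-\widehat x_0)^2)\to0$, and hence $\Cv^F_\omega(x_0)\to\Cv^F_\omega(x)$.
For $0<\lambda<1$, define $W,W'$ by
\[
\eps\widehat x=(1-\lambda)Z_{\eps/(1-\lambda)}+\lambda W,\qquad Z_{(1-\lambda)\eps}=(1-\lambda)\eps\widehat x+\lambda W'.
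\]
The convexity of $\mathcal B$, and lemma \ref{lem:remainder} applied to $W$ and $W'$, give
\[
(1-\lambda)\Cv^F_\omega(x_0)-\frac{Ce}\lambda\le\liminf_{\eps\to0}\frac{\mathcal B(\eps\widehat x)}{\eps^2}
\le\limsup_{\eps\to0}\frac{\mathcal B(\eps\widehat x)}{\eps^2}\le\frac{\Cv^F_\omega(x_0)}{1-\lambda}+\frac{Ce}\lambda .
\]
Let $e\to0$, and then $\lambda\to0$.
\end{proof}

\begin{proposition}\label{prop:field}
For all $r_1,r_2>0$, the form $\Cv^{F_{r_1,r_2}}$ is a field of covariances, so that $F_{r_1,r_2}$ is operator monotone.
Let $(\M,\Omega,U)$ be a null system of rank one, and let $D$ be $S_f$ or $D_{\alpha,z}$, according to the choice of $Q$.
If $v\mapsto D(\tom_Y\circ(T_v\otimes\mathrm{id})\|\tom)$ is convex for every positive invertible $Y\in\M\otimes\Mt$, then all these fields are null convex on $(\M,\Omega,U)$.
\end{proposition}

\begin{proof}
For $\Phi$ as in \eqref{eq:contract}, the map $\Phi\otimes\mathrm{id}$ sends $R+\eps\widehat x$ to $R+\eps\widehat{\Phi(x)}$.
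Data processing and \eqref{eq:dual} give $\mathcal B(\eps\widehat{\Phi(x)})\le\mathcal B(\eps\widehat x)$.
By proposition \ref{prop:second}, \eqref{eq:contract} holds for all but finitely many ratios $r_2/r_1$, and by continuity for all of them.

Next, fix $x\in\M$ and three values of $v$.
Outside a countable set of ratios, proposition \ref{prop:second} applies to the three elements $T_v(x)$.
By \eqref{eq:flow},
\[
D(\tom_{R+\eps\widehat x}\circ(T_v\otimes\mathrm{id})\|\tom)=C_0+C_1\eps^2\,\Cv_\omega^{F_{r_1,r_2}}(T_v(x))+o(\eps^2),
\]
with $C_0$ and $C_1>0$ independent of $v$ and $\eps$.
The three-point convexity inequality thus passes to the covariance.
The remaining ratios follow by dominated convergence, since $F_{r_1,r_2}(t)\le(1+t)F_{r_1,r_2}(1)$.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:fail}
Let $(\alpha,z)\in\mathcal D$, and suppose that neither $z=\alpha>1$ nor $(\alpha,z)=(2,1)$.
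For every non-trivial null system of rank one, there is a positive invertible $Y\in\M\otimes\Mt$ such that $v\mapsto D_{\alpha,z}(\tom_Y\circ(T_v\otimes\mathrm{id})\|\tom)$ is not convex.
\end{proposition}

\begin{proof}
Suppose otherwise, and fix $r\neq1$.
By propositions \ref{prop:field} and \ref{prop:necessary}, the meromorphic function of $k=\log t$ given by
\begin{equation}\label{eq:Fexplicit}
F_{r,1}(t)=\frac{t\,(r^\alpha t-1)\big((rt)^a-1\big)(1-t^{-b})}{b\,(rt-1)^2\big((r^\alpha t)^{1/z}-1\big)}
+\frac{\alpha(r^{\alpha-1}-1)}{\alpha-1}\,\frac{t}{rt-1}
\end{equation}
has no pole in $|\im k|<2\pi$, and at most simple poles on $\im k=2\pi$.

Assume that $a$ is not an integer, and take $k=-\log r+2\pi i$.
There $(rt-1)^2$ has a double zero, while $(rt)^a=e^{2\pi ia}\ne1$.
The factors $r^\alpha t-1$, $1-t^{-b}$ and $(r^\alpha t)^{1/z}-1$ do not vanish, because $|t|\ne1$ and $|r^\alpha t|\ne1$.
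The first term has a double pole and the second a simple one, which is a contradiction.

If $a$ is an integer, the remaining points of $\mathcal D$ have $z=\alpha<1$ or $z=\alpha/2<1$.
Take $k=-\alpha\log r+2\pi iz$, which lies in the open strip.
There $(r^\alpha t)^{1/z}=1$, whereas $r^\alpha t=e^{2\pi iz}\ne1$, $|rt|\ne1$ and $|t|\ne1$.
Hence $F_{r,1}$ has a pole, which is again a contradiction.
\end{proof}

\subsection{Sandwiched divergences}

Let $z=\alpha>1$, $\theta=1/\alpha$ and $\gamma=\pi\theta\in(0,\pi)$, and fix a null system of rank $n$.
We call $x\in\M$ \emph{regular} if it is positive and invertible, and $v\mapsto T_v(x)$ is smooth in norm on $\R^n$.
Fix such an $x$ and a direction $w\in\R^n$ \emph{of arbitrary sign}, and let $P=P_w$.
The derivatives $x'=i[P,x]$ and $x''=i[P,x']$ belong to $\M$, being linear combinations of one-sided derivatives along the axes.
Moreover, $x$ and $x'$ preserve $D(P)$.

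Let $\rho=(\omega^{\theta/2}x\omega^{\theta/2})^\alpha$, whose normalization is called the escort state, and let $y$ be as in lemma \ref{lem:dict}.
Define the self-adjoint elements
\begin{equation}\label{eq:K}
X=(y^*)^{-1}x'y^{-1},\qquad K=-\int_\R\frac{e^{2\gamma s}}{1+e^{2\pi s}}\,\rho^{i\theta s}X\rho^{-i\theta s}\,ds
\end{equation}
of $\M$.
The integral converges because $\alpha>1$.
If $B=\Delta_{\rho,\omega}^\theta$ or $B=\Delta_\rho^\theta$, and $\eta,\eta'\in D(B)$, then
\begin{equation}\label{eq:KX}
\ip{B^{1/2}\eta}{XB^{1/2}\eta'}=ie^{i\gamma}\ip{\eta}{KB\eta'}-ie^{-i\gamma}\ip{B\eta}{K\eta'} .
\end{equation}
To see this, integrate $e^{2\gamma s}(1-e^{2\pi s})^{-1}\ip{B^{1/2-i\bar s}\eta}{XB^{1/2-is}\eta'}$ around the strip $|\im s|\le1/2$, as in \cite[Lemma 2.5.13]{BR}.
The only pole is at $s=0$.

The next lemma says that $P-K$ satisfies the Borchers relation for the relative modular operator.
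Thus $K$ behaves like the half-sided null energy of \cite{CF}.
The use of resolvents to integrate a commutation relation with a phase is familiar from the quantum plane \cite{OS}.

\begin{lemma}\label{lem:borchers}
For all $s\in\R$, one has $\Delta_{\rho,\omega}^{is}(P-K)\Delta_{\rho,\omega}^{-is}=e^{-2\pi s}(P-K)$.
\end{lemma}

\begin{proof}
Let $A=\Delta^\theta$ and $B=\Delta_{\rho,\omega}^\theta$, so that $B^{1/2}=yA^{1/2}$.
Identities $PS_+-S_-P=E$ with $S_\pm,E$ bounded are understood as forms on $D(P)$.
They imply $S_+D(P)\subseteq D(P)$, and can therefore be multiplied.

Let $h$ be bounded and holomorphic on a sector $|\arg\zeta|<\gamma'$ with $\gamma'>\gamma$.
Then
\begin{equation}\label{eq:twist}
Ph(e^{i\gamma}A)=h(e^{-i\gamma}A)P .
\end{equation}
For $h(\zeta)=\zeta^{is}$, this is \eqref{eq:borchers}.
In general, a shift of contour shows that $h(\zeta)e^{-(\log\zeta)^2/j}=\int\zeta^{is}p_j(s)ds$ with $\int|p_j(s)|e^{\gamma|s|}ds<\infty$, and we let $j\to\infty$.

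Fix $\lambda>0$.
Let $E_\pm$ and $H_\pm$ be the functions $\zeta^{1/2}(\zeta+\lambda)^{-1/2}$ and $(\zeta+\lambda)^{-1/2}$ of $e^{\pm i\gamma}A$, and set
\[
N_\pm(r)=1+rE_\pm(x-1)E_\pm,\qquad 0\le r\le1 .
\]
This operator is the form $e^{\pm i\gamma}A^{1/2}(1-r+rx)A^{1/2}+\lambda$, multiplied on both sides by $H_\pm$.
After multiplication by $e^{\mp i\gamma/2}$, the form is coercive on $D(A^{1/2})$.
Hence $N_\pm(r)$ is invertible, and
\[
R_\pm:=(e^{\pm i\gamma}B+\lambda)^{-1}=H_\pm N_\pm(1)^{-1}H_\pm .
\]
By \eqref{eq:twist}, $PN_+-N_-P=-irE_-x'E_+$.
For small $r$, the Neumann series gives
\[
PN_+^{-1}-N_-^{-1}P=ir\,N_-^{-1}E_-x'E_+N_+^{-1}.
\]
The matrix elements of both sides between vectors of $D(P)$ are real analytic on $[0,1]$, so the identity holds at $r=1$.
Using \eqref{eq:twist} for $H_\pm$, then \eqref{eq:KX} and $e^{i\gamma}BR_+=1-\lambda R_+$, we obtain
\[
PR_+-R_-P=i(A^{1/2}R_+)^*x'(A^{1/2}R_+)=i(B^{1/2}R_+)^*X(B^{1/2}R_+)=KR_+-R_-K .
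\]
Thus $(P-K)R_+=R_-(P-K)$.
The same holds for $R_\pm-\lambda R_\pm^2$, which is the function $\zeta(\zeta+\lambda)^{-2}$ of $e^{\pm i\gamma}B$.
Finally,
\[
\int_0^\infty\frac{\lambda^{is}\,\zeta}{(\zeta+\lambda)^2}\,d\lambda=\frac{\pi s}{\sinh\pi s}\,\zeta^{is},
\]
and the integral of the modulus is constant on the rays $\arg\zeta=\pm\gamma$.
By Fubini's theorem, $e^{-\gamma s}(P-K)B^{is}=e^{\gamma s}B^{is}(P-K)$, which is the claim.
\end{proof}

The following Ward identity plays the part of the cyclic identity used for integer $\alpha$ in \cite{KR1}.

\begin{lemma}\label{lem:ward}
With $\xi=\rho^{1/2}$, one has $\rho\big((y^*)^{-1}x''y^{-1}\big)=2\ip{K\xi}{(\Delta_\rho^\theta-\cos2\gamma)K\xi}$.
\end{lemma}

\begin{proof}
Let $P'=P-JKJ$ and $u_s=\rho^{is}\omega^{-is}\in\M$.
Conjugating lemma \ref{lem:borchers} by $J$ gives
\begin{equation}\label{eq:Pprime}
\Delta_{\omega,\rho}^{is}P'\Delta_{\omega,\rho}^{-is}=e^{-2\pi s}P'.
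\end{equation}
Since $\Delta_{\rho,\omega}^{is}=u_s\Delta^{is}$, the same lemma reads
\[
u_s\big(e^{-2\pi s}P-\omega^{is}K\omega^{-is}\big)u_s^*=e^{-2\pi s}(P-K).
\]
Here $P$ may be replaced by $P'$, because $u_s$ commutes with $JKJ$.
As $\Delta_\rho^{is}=u_s\Delta_{\omega,\rho}^{is}$, we conclude that $\Delta_\rho^{is}(P'-K)\Delta_\rho^{-is}=e^{-2\pi s}(P'-K)$.
The spectral measure of $P'-K$ in $\xi$ is therefore finite and invariant under dilations, so it is concentrated at $0$.
Hence $P'\xi=K\xi$.

By \eqref{eq:Pprime}, for $\eta\in D(P)$ and imaginary $\zeta$,
\[
\ip{P'\eta}{\Delta_{\omega,\rho}^\zeta\xi}=e^{-2\pi i\zeta}\ip{\eta}{\Delta_{\omega,\rho}^\zeta K\xi}.
\]
Both sides continue analytically to $0\le\re\zeta\le1/2$.
Put $\zeta=\theta/2$ and $B=\Delta_\rho^\theta$.
By \eqref{eq:relmod}, the vector $\chi=y^{-1}\xi$ lies in $D(P)$, and $P'\chi=e^{-i\gamma}y^{-1}B^{1/2}K\xi$.
Moreover, \eqref{eq:KX} with $\eta'=\xi$ gives
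\begin{equation}\label{eq:Xvector}
B^{1/2}X\xi=i(e^{i\gamma}-e^{-i\gamma}B)K\xi .
\end{equation}
Since $x''=i[P',x']$, we find
\[
\ip{\chi}{x''\chi}=2\re\big(i\ip{P'\chi}{x'\chi}\big)=2\re\big(ie^{i\gamma}\ip{K\xi}{B^{1/2}X\xi}\big)=2\ip{K\xi}{(B-\cos2\gamma)K\xi}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:hessian}
Let $x_0$ be regular, let $v$ be an interior point of $\R^n_+$, and let $w\in\R^n$.
Define $\rho$ and $K$ from $x=T_v(x_0)$ and $w$, and let $\bar\rho=\rho/\rho(1)$.
Then
\begin{equation}\label{eq:hessian}
\partial_w^2\,D_{\alpha,\alpha}(\omega_{x_0}\circ T_v\|\omega)=\frac{4\alpha^2\sin^2(\pi/\alpha)}{\alpha-1}\;\Cv^{F_\alpha}_{\bar\rho}\big(K-\bar\rho(K)\big)\ \ge0,
\end{equation}
where $F_\alpha(t)=\dfrac{(t-1)(t^{1/\alpha}+1)}{2\alpha\,(t^{1/\alpha}-1)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:flow} and lemma \ref{lem:dict},
\[
Z(\eps):=Q_{\alpha,\alpha}(\omega_{x_0}\circ T_{v+\eps w}\|\omega)=\tr\big(\rho^{\theta/2}(y^*)^{-1}T_{\eps w}(x)y^{-1}\rho^{\theta/2}\big)^\alpha .
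\]
Lemma \ref{lem:expansion} shows that $Z$ is smooth near $0$, with
\[
Z'(0)=\alpha\rho(X),\qquad Z''(0)=\alpha\rho\big((y^*)^{-1}x''y^{-1}\big)+\alpha\,\Cv^{G_\theta}_\rho(X).
\]
Let $\nu$ be the spectral measure of $\Delta_\rho$ in $K\xi$, and write $\beta=t^\theta$ and $c=\cos2\gamma$.
Equation \eqref{eq:Xvector} gives $Z'(0)=-2\alpha\sin\gamma\,\rho(K)$, and shows that the spectral measure of $X\xi$ is $(\beta+\beta^{-1}-2c)\,d\nu$.
Using lemma \ref{lem:ward}, with the function $2\beta-2c$ symmetrized, we get
\begin{align*}
Z''(0)&=\alpha\int\Big[\beta+\frac t\beta-c(1+t)+\Big(\beta+\frac1\beta-2c\Big)\frac{t-\beta}{\beta-1}\Big]d\nu\\
&=\alpha(1-c)\int\frac{(t-1)(\beta+1)}{\beta-1}\,d\nu=4\alpha^2\sin^2\gamma\;\Cv^{F_\alpha}_\rho(K).
\end{align*}
Since $Z(0)=\rho(1)$, we have $(\log Z)''(0)=4\alpha^2\sin^2\gamma\,\big(\Cv^{F_\alpha}_{\bar\rho}(K)-\bar\rho(K)^2\big)$.
This gives \eqref{eq:hessian}, because $F_\alpha>0$ and $F_\alpha(1)=1$.
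\end{proof}

\begin{proposition}\label{prop:joint}
For $\alpha>1$, the divergence $D_{\alpha,\alpha}$ satisfies the joint QNEC.
\end{proposition}

\begin{proof}
For $h\in L^\alpha(\M)_+$, let $\varphi^h=\omega^{(1-\theta)/2}h\,\omega^{(1-\theta)/2}$.
These are the functionals of finite divergence, and $Q_{\alpha,\alpha}(\varphi^h\|\omega)=\|h\|_\alpha^\alpha$.
By interpolation, $\varphi^h\circ T_v=\varphi^{V_vh}$ for a linear contraction $V_v$ of $L^\alpha(\M)$ \cite[Section 3]{J}.
By proposition \ref{prop:hessian} and continuity, $\log\|V_vh\|_\alpha$ is convex on $\R_+^n$ when $h=\omega^{\theta/2}x\omega^{\theta/2}$ with $x$ regular.
Convexity passes to pointwise limits, so it suffices to show that these $h$ are dense in $L^\alpha(\M)_+$.

The set $\omega^{\theta/2}\M_+\omega^{\theta/2}$ is dense \cite[Lemma 1.1]{JX}.
The regular elements form a convex set.
It contains $\delta+\int p(v)T_v(x)\,dv$ whenever $x\in\M_+$, $\delta>0$, and $p\ge0$ is smooth with compact support in $\R^n_+$, so it is $\sigma$-weakly dense in $\M_+$.
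Its image is a weakly dense convex subset of $L^\alpha(\M)_+$, and is therefore dense in norm.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
Let $(\alpha,z)\in\mathcal D$.
The divergence $D_{\alpha,z}$ satisfies the QNEC \textbf{if and only if} $z=\alpha>1$ or $(\alpha,z)=(2,1)$.
In these cases it satisfies the joint QNEC.
In all other cases, the QNEC fails on every non-trivial null system of rank one tensored with a qubit, for a state bounded above and below by multiples of the vacuum.
\end{theorem}

\begin{proof}
The algebra $\M\otimes\Mt$, with the state $\tom/2$ and the translations $U\otimes1$, is a null system.
Normalizing the two functionals only adds a constant to $D_{\alpha,z}$.
Thus proposition \ref{prop:fail} gives the \textbf{only if} part and the last assertion.

The case $z=\alpha>1$ is proposition \ref{prop:joint}.
Finally, polar decomposition shows that $Q_{2,1}(\varphi\|\omega)$ is finite exactly when $\varphi=\ip{\Omega}{\,\cdot\,\eta}$ for some $\eta\in L^2(\M)$, and that it then equals $\|\eta\|^2$.
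Composition with $T_v$ replaces $\eta$ by $U(v)^*\eta$, so $D_{2,1}$ is constant in $v$.
\end{proof}

\begin{remark}[The qubit can be removed]
Let $(\M,\Omega,U)$ be non-trivial of rank one, with $\M$ a type $\mathrm{III}_1$ factor with separable predual, as in a chiral conformal field theory.
Then the failure in theorem \ref{thm:main} also occurs on $(\M\otimes\M,\Omega\otimes\Omega,U\otimes U)$.
Thus it is not caused by a degenerate vacuum.

Indeed, $Q_{\alpha,z}(\psi_x\|\psi)$ is jointly continuous in the faithful state $\psi$, for the norm, and in $x$, for the strong topology on bounded sets.
This follows from H\"older's inequality and the continuity of powers of densities \cite{HJ}.
For $\alpha<1$ one uses the definition, and for $\alpha>1$, where $a\ge1\ge b$, the formula
\[
Q_{\alpha,z}(\psi_x\|\psi)=\big\|\psi^{(1-b)/2}x^{1/2}(x^{1/2}\psi x^{1/2})^{(a-1)/2}\big\|_{2z}^{2z}.
\]
Write the second factor as $\M\cong\M\otimes\Mt$.
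By \cite{CS}, unitary conjugates of $\omega$ approximate $\omega\otimes\frac12\operatorname{Tr}$ in norm.
A violated three-point inequality survives the approximation.
Hence some $(\omega\otimes\omega)_Y$ violates convexity for $T_v\otimes\mathrm{id}$.
Applying to $Y$ the modular flow of the second factor at time $s$ turns $T_v\otimes T_v$ into $T_v\otimes T_{e^{2\pi s}v}$, without changing the divergence.
It remains to take $s$ sufficiently negative.
\end{remark}

\section{Relative entropy, \texorpdfstring{$f$}{f}-divergences and null convex fields}\label{sec:appl}

\subsection{The relative entropy}

\begin{theorem}\label{thm:relent}
The relative entropy satisfies the joint QNEC.
\end{theorem}

\begin{proof}
If $\varphi\le C\omega$, let $\alpha\downarrow1$ in proposition \ref{prop:joint}, using \cite[Proposition 3.8]{J}.
Now suppose only that $S(\varphi\|\omega)<\infty$.

We first find dominated states $\varphi_j\to\varphi$ in norm with $S(\varphi_j\|\omega)\to S(\varphi\|\omega)$.
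On normal states, $S(\cdot\|\omega)$ is convex and lower semicontinuous.
Its Legendre transform at $h\in\M_{sa}$ is $\log\omega^h(1)$, and is attained at the normalization of the perturbed functional $\omega^h$ \cite[Chapter 12]{OP}.
Choose a bounded sequence of entire analytic $h_j\to h$ strongly.
Then $\omega^{h_j}$ is dominated and converges to $\omega^h$ in norm \cite{A1}.
Hence restricting $S(\cdot\|\omega)$ to the convex set of dominated states does not change its Legendre transform.
The Fenchel--Moreau theorem provides the states $\varphi_j$.

It remains to show that $S(\varphi_j\circ T_v\|\omega)\to S(\varphi\circ T_v\|\omega)$; for type I algebras this kind of statement is due to Shirokov \cite{Sh}.
With $m=(1-\eps)\omega+\eps\varphi$, Donald's identity reads $S(\varphi\|\omega)=I_\eps(\varphi)+E_\eps(\varphi)$, where
\[
I_\eps(\varphi)=S(\varphi\|m)+\frac{1-\eps}{\eps}S(\omega\|m),\qquad E_\eps(\varphi)=\frac1\eps S(m\|\omega).
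\]
The relative entropy is jointly lower semicontinuous, and it is norm continuous on pairs with a uniform domination constant \cite[Theorem 3.7]{A2}.
Thus $I_\eps$ is norm continuous, $E_\eps(\varphi_j)\to E_\eps(\varphi)$, and $E_\eps(\varphi)\to0$ as $\eps\to0$.
Data processing gives $E_\eps(\varphi_j\circ T_v)\le E_\eps(\varphi_j)$.
Therefore
\[
\limsup_jS(\varphi_j\circ T_v\|\omega)\le I_\eps(\varphi\circ T_v)+E_\eps(\varphi)\le S(\varphi\circ T_v\|\omega)+E_\eps(\varphi).
\]
Let $\eps\to0$.
The opposite inequality is lower semicontinuity.
\end{proof}

In particular, let $D(v)$ be the relative entropy or a sandwiched divergence with $\alpha>1$.
Wherever it is twice differentiable,
\[
(\partial_1\partial_2D)^2\le\partial_1^2D\;\partial_2^2D .
\]
The off-diagonal derivative can be negative in the R\'enyi case \cite{KR2}, but its size is always controlled by the two diagonal ones.

\subsection{Standard \texorpdfstring{$f$}{f}-divergences}

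\begin{theorem}\label{thm:fdiv}
Let $f$ be operator convex on $(0,\infty)$.
The function $v\mapsto S_f(\varphi\circ T_v\|\omega)$ is convex for all null systems of rank one and all states with $c\,\omega\le\varphi\le C\omega$ for some $c,C>0$ \textbf{if and only if}
\[
f(t)=c_0\,t\log t+c_1t^2+c_2t^{-1}+c_3t+c_4,\qquad c_0,c_1,c_2\ge0 .
\]
On these states, only the first term depends on $v$.
\end{theorem}

\begin{proof}
For $\varphi=\omega_x$ with $x$ invertible, lemma \ref{lem:dict} with $\theta=1$ gives $S_{t^2}=\omega(x^2)$ and $S_{1/t}=\omega(x^{-1})$.
Both are invariant under $T_v$, so the \textbf{if} part follows from theorem \ref{thm:relent}.

Conversely, assume convexity.
It then holds for the unnormalized functionals of proposition \ref{prop:field}.
Indeed, we may multiply both by a small constant and complete them to states on an additional summand $\mathbb C$.
Hence every $F_{r_1,r_2}$ defines a null convex field.
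By the proof of proposition \ref{prop:necessary}, the measure $\pi^{-1}\im F_{r_1,r_2}(-s+i0)\,ds$ on $(0,\infty)$ has an operator monotone density.

Up to a quadratic polynomial, $f(t)=\int_{[0,\infty)}(t-1)^2(t+s)^{-1}dn(s)$ with $n\ge0$ \cite{H}.
By \eqref{eq:N} and \eqref{eq:Fr}, the terms $f(r_1t)$ and $tf(r_2/t)$ each contribute a positive measure to the one above, and the other terms contribute nothing.
Thus $n$ is absolutely continuous on $(0,\infty)$, say $(1+s)^2dn(s)=s\,e(s)\,ds$.
In the variable $u=r_1s/r_2$, the density is a constant multiple of
\[
p(u)=\frac{u\,\big(u\,e(r_2u)+e(r_1/u)\big)}{(1+u)^2}.
\]
For $r_1=1/r_2=j\to\infty$, we have $p(ju)\to e(u)$ almost everywhere, so $e$ may be taken operator monotone.

Suppose $e\ne0$.
Divide $p$ by $e(r_2)$, and let $r_1\to0$ and $r_2\to\infty$ along a sequence for which $e(r_2u)/e(r_2)$ has a limit $\tilde e(u)$.
Then $u(u\tilde e(u)+\lambda)/(1+u)^2$ is operator monotone, where $\lambda=e(0+)/e(\infty)$.
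If $e$ is unbounded, this function is non-zero, non-negative, concave and $O(u^2)$ at $0$, which is impossible.
If $e$ is bounded, then $\tilde e=1$, and the absence of a double pole at $u=-1$ forces $\lambda=1$.
Hence $e$ is constant, which is the density of a multiple of $t\log t$.
An atom of $n$ at $0$ gives the term $t^{-1}$.
\end{proof}

\subsection{Null convex fields of covariances}

\begin{theorem}\label{thm:fields}
A field of covariances $\Cv^F$ is null convex on some non-trivial system of rank one \textbf{if and only if} $F$ has the form \eqref{eq:iterated}.
In that case it is null convex on every such system.
\end{theorem}

\begin{proof}
Necessity is proposition \ref{prop:necessary}.
Conversely, the functions $1$ and $t$ give $\omega(x^*x)$ and $\omega(xx^*)$, which are invariant under $T_v$.
For $z=\alpha>1$, equation \eqref{eq:Fexplicit} reduces to
\begin{equation}\label{eq:Fsand}
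F_{r,1}(t)=\frac{\alpha}{\alpha-1}\,\frac{r^{\alpha-1}t-t^{1/\alpha}}{rt^{1/\alpha}-1}.
\end{equation}
The corresponding field is null convex by propositions \ref{prop:field} and \ref{prop:joint}.
As $\alpha\downarrow1$, this function tends to $t\log(rt)/(rt-1)$, and is dominated by a multiple of $1+t$.
For $r=1/s$, the limit is a positive multiple of the integrand in \eqref{eq:iterated}.
Integration against $\mu$ preserves convexity.
\end{proof}

\begin{remark}[On the need for non-symmetric fields]\label{rem:asym}
The monotone metric of a divergence corresponds to $r_1=r_2=1$.
On the line $z=\alpha-1>1$, equation \eqref{eq:Fexplicit} gives $F_{1,1}=1+t+G_{1/z}$.
This field is null convex, because $G_{1/z}$ is a positive multiple of \eqref{eq:Fsand} with $r=1$ and order $z$.
The QNEC nevertheless fails on the whole line, and it is the fields with $r_1\ne r_2$ that reveal it.
\end{remark}

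\section{Conclusions and future work}\label{sec:concl}

We asked which divergences obeying data processing also obey the QNEC.
Data processing makes the second variations of a divergence into fields of covariances, described by operator monotone functions.
The QNEC requires the L\"owner densities of these functions to be operator monotone as well.
Apart from terms that do not depend on the cut, this leaves the sandwiched divergences with $\alpha>1$ in the $\alpha$--$z$ family, and the relative entropy among the standard $f$-divergences.
Both are jointly convex in the cut.

We have not treated parameters outside $\mathcal D$, where the convexity used in proposition \ref{prop:second} is unavailable.
We also do not know the class of all additive monotone divergences satisfying the QNEC.
Finally, our results concern null systems, so applying them to arbitrary cuts in an interacting theory presupposes the commuting translations of \cite{CTT}.

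{\footnotesize
\begin{thebibliography}{99}
\bibitem{A1} H. Araki, Relative Hamiltonian for faithful normal states of a von Neumann algebra, Publ. RIMS 9 (1973).
\bibitem{A2} H. Araki, Relative entropy for states of von Neumann algebras II, Publ. RIMS 13 (1977).
\bibitem{AZ} H. Araki, L. Zsid\'o, Extension of the structure theorem of Borchers and its application to half-sided modular inclusions, Rev. Math. Phys. 17 (2005).
\bibitem{AD} K. Audenaert, N. Datta, $\alpha$-$z$-R\'enyi relative entropies, J. Math. Phys. 56 (2015).
\bibitem{B} H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, Commun. Math. Phys. 143 (1992).
\bibitem{BFKLW} R. Bousso, Z. Fisher, J. Koeller, S. Leichenauer, A. Wall, Proof of the quantum null energy condition, Phys. Rev. D 93 (2016).
\bibitem{BFLW} R. Bousso, Z. Fisher, S. Leichenauer, A. Wall, Quantum focusing conjecture, Phys. Rev. D 93 (2016).
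\bibitem{BR} O. Bratteli, D. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1, 2}, Springer.
\bibitem{CTT} H. Casini, E. Test\'e, G. Torroba, Modular Hamiltonians on the null plane and the Markov property of the vacuum state, J. Phys. A 50 (2017).
\bibitem{CF} F. Ceyhan, T. Faulkner, Recovering the QNEC from the ANEC, arXiv:1812.04683.
\bibitem{CDG} F. M. Ciaglia, F. Di Cosmo, L. Gonz\'alez-Bravo, Fields of covariances on non-commutative probability spaces in finite dimensions, arXiv preprint (October 2025).
\bibitem{CS} A. Connes, E. St\o rmer, Homogeneity of the state space of factors of type $\mathrm{III}_1$, J. Funct. Anal. 28 (1978).
\bibitem{F1} T. Faulkner, Proof of the R\'enyi QNEC, arXiv:2611.11760.
\bibitem{F2} T. Faulkner, Proof of the QNEC, without assumptions and under a weight, arXiv:2611.11920.
\bibitem{H} F. Hiai, \emph{Quantum $f$-Divergences in von Neumann Algebras}, Springer, 2021.
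\bibitem{HJ} F. Hiai, A. Jen\v{c}ov\'a, $\alpha$-$z$-R\'enyi divergences in von Neumann algebras: data processing inequality, reversibility and monotonicity properties in $\alpha,z$, Commun. Math. Phys. 405 (2024).
\bibitem{HL} S. Hollands, R. Longo, A new proof of the QNEC, arXiv:2503.04651.
\bibitem{J} A. Jen\v{c}ov\'a, R\'enyi relative entropies and noncommutative $L_p$-spaces, Ann. Henri Poincar\'e 19 (2018).
\bibitem{JX} M. Junge, Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, Ann. Probab. 31 (2003).
\bibitem{KR1} T. Kibe, P. Roy, A general proof of integer R\'enyi QNEC, arXiv:2605.15272.
\bibitem{KR2} T. Kibe, P. Roy, No off-diagonal quantum focusing for R\'enyi divergences, arXiv:2607.07799.
\bibitem{KR3} T. Kibe, P. Roy, Quasi-local form for $\alpha$--$z$ R\'enyi QNEC from fixed-ray escorts, arXiv:2609.04016.
\bibitem{L} N. Lashkari, Constraining quantum fields using modular theory, JHEP 01 (2019) 059.
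\bibitem{MRS} M. Moosa, P. Rath, V. P. Su, A R\'enyi quantum null energy condition: proof for free field theories, JHEP 01 (2021) 064.
\bibitem{MTW} V. Morinelli, Y. Tanimoto, B. Wegener, Modular operator for null plane algebras in free fields, arXiv:2107.00039.
\bibitem{OP} M. Ohya, D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.
\bibitem{OS} V. Ostrovskyi, K. Schm\"udgen, A resolvent approach to the real quantum plane, Integral Equations Operator Theory 79 (2014).
\bibitem{P} D. Petz, Monotone metrics on matrix spaces, Linear Algebra Appl. 244 (1996).
\bibitem{R} P. Roy, Proof of R\'enyi QNEC for free fermions, arXiv:2212.02331.
\bibitem{Sh} M. E. Shirokov, Convergence criterion for quantum relative entropy and its use, Sb. Math. 213 (2022).
\bibitem{SZ} \c{S}. Str\u{a}til\u{a}, L. Zsid\'o, \emph{Lectures on von Neumann Algebras}, Abacus Press, 1979.
\bibitem{W} H.-W. Wiesbrock, Half-sided modular inclusions of von-Neumann-algebras, Commun. Math. Phys. 157 (1993).
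\bibitem{Z} H. Zhang, From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture, Adv. Math. 365 (2020).
\end{thebibliography}
}
\end{document}
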